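\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{claim}{Claim}[section]

\newcommand{\qed}{\hfill $\Box$ \bigbreak}
\newenvironment{proof}{\noindent {\bf Proof.}}{\qed}
\newenvironment{proofclaim}{\noindent{\bf Proof of the claim.}}{\hfill$\star$\medbreak}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{{\tt up}}
\newcommand{\out}{{\tt out}}
\SetKwBlock{Forever}{repeat}{}

\title{{\bf Distance-Constrained Graph Exploration:\\ The Optimal Penalty of Randomized Algorithms}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
An agent placed at a node $s$ of an unknown simple connected graph with $n$ nodes and $m$ edges must traverse every edge. In \emph{distance-constrained exploration}, it must at all times know a way back to $s$ of length at most $(1+\alpha)r$, where $r$ is the eccentricity of $s$ and $\alpha>0$ is a constant. Its \emph{penalty} is its number of moves minus $m$.

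The algorithm of Duncan, Kobourov and Kumar~\cite{DKK} has a penalty of $\cO(m)$, which can be of order $n^2$. Devismes, Dieudonn\'e and Labourel~\cite{DDL} proved a lower bound of $\Omega(n^2/r^2)$ for deterministic algorithms and asked for the optimal penalty.

We answer this question for randomized algorithms. We give an algorithm that never violates the constraint and has an expected penalty of
\[
\cO\Big(\min\Big\{\frac{n^2}{r^2},\ \frac{m\log r}{r}\Big\}+n\log^5 n\Big),
\]
and we prove that every randomized algorithm has a worst-case expected penalty of $\Omega(\min\{n^2/r^2,\,m/r\}+n)$. Hence the optimal expected penalty on $n$-node graphs is $\Theta(n^2/r^2)$ for $6\le r\le\sqrt n/\log^{5/2}n$, and it is linear up to a polylogarithmic factor for larger $r\le n/2$.

In particular, $(1+o(1))m$ moves suffice as soon as $r$ and $m/(n\log^5 n)$ tend to infinity. Under the same conditions, \emph{fuel-constrained exploration} takes $(1+1/\alpha+o(1))m$ moves, and this constant is the best possible even for an agent that has a map.

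\vspace*{0.5cm}
\noindent{\bf Keywords:} exploration, graph, mobile agent, randomized algorithm.
\end{abstract}

\section{Introduction}

\subsection{Background}

A robot that inspects an unknown network of corridors has to go through each of them, and any second passage is wasted work. If the robot moves freely, very little waste is needed: Panaite and Pelc~\cite{PP} showed that a constant number of extra moves per junction is enough.

Often, however, the robot has to remain close to its base, so that it can be recalled or stay in radio contact. Since the network is unknown, it can only count on the corridors it has already seen. The known algorithms for this setting waste a constant fraction of their moves. In this paper, we determine how much of this waste is unavoidable for a robot that can toss coins.

\subsection{Model and Problem Definition}\label{sec:model}

We use the model of~\cite{DDL,DKK}. The environment is a simple connected undirected graph $G=(V,E)$, with $n=|V|$ and $m=|E|$. Nodes have distinct labels, and the edges incident to a node are distinguished by local \emph{port numbers}. An agent starts at a \emph{source} $s$ and sees its label and degree. In one move, it takes a port of its current node, and learns the label and the degree of the node that it reaches, together with the port of arrival. Its memory and its computations are unrestricted. It must traverse every edge and then stop.

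Let $r$ be the eccentricity of $s$, let $\alpha>0$ be a constant, and let $D=\lfloor(1+\alpha)r\rfloor$. As in~\cite{DDL}, the agent knows $r$ and $\alpha$. It knows neither $n$ nor $m$. The \emph{distance constraint} requires that, after each move, the edges traversed so far contain a path of length at most $D$ from the agent to $s$. A move is \emph{repeated} if its edge has been traversed before. The \emph{penalty} of an execution, or of a part of it, is its number of repeated moves. For a complete exploration, this is the number of moves minus $m$.

A \emph{randomized} algorithm may use private random bits. The graph, with its labels and ports, is fixed before they are drawn. Whatever the random bits, the algorithm must respect the constraint and may stop only when all edges have been traversed. Throughout the paper, the constants hidden in asymptotic notation may depend on $\alpha$, but not on $n$, $m$ or $r$.

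The best known upper bound on the penalty is $\cO(m)$~\cite{DKK}, and the best known lower bound, proved for deterministic algorithms, is $\Omega(n^2/r^2)$~\cite{DDL}. This leaves a gap of a factor $r^2$, which is the open problem stated at the end of~\cite{DDL}. It also leaves open whether the constraint affects the leading term of the number of moves.

\medskip
{\it What is the optimal penalty of distance-constrained exploration? In particular, can it be $o(m)$?}

\subsection{Our Results}

We answer both questions for randomized algorithms. Our main result (Theorem~\ref{th:upper}) is an algorithm with an expected penalty of
\[
\cO\Big(\min\Big\{\frac{n^2}{r^2},\ \frac{m\log r}{r}\Big\}+n\log^5 n\Big).
\]
To our knowledge, no previous algorithm, deterministic or randomized, guarantees $m+o(m)$ moves under the distance constraint. Ours does so in expectation whenever $r\to\infty$ and $m/(n\log^5n)\to\infty$.

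We then prove a lower bound of $\Omega(\min\{n^2/r^2,\,m/r\}+n)$ for all randomized algorithms (Theorem~\ref{th:lower}). This needs a new argument, because the adversary of~\cite{DDL} rebuilds the graph in response to the choices of the agent. The two theorems show that the optimal expected penalty on $n$-node graphs is $\Theta(n^2/r^2)$ for all $6\le r\le\sqrt n/\log^{5/2}n$. Up to the logarithmic factor, this is the whole range in which $n^2/r^2$ exceeds the trivial bound $n$.

Finally, we consider \emph{fuel-constrained exploration}, in which the agent can make at most $2(1+\alpha)r$ moves without returning to $s$. We show that the optimal leading constant for this task is $1+1/\alpha$ (Theorem~\ref{th:fuel}).

Our upper bounds use randomness throughout, and we claim no upper bound for deterministic algorithms.

\subsection{Related Work}

For unconstrained exploration of labeled undirected graphs, a penalty of $\cO(n)$ was obtained by Panaite and Pelc~\cite{PP}. Fuel-constrained exploration was introduced by Betke, Rivest and Singh~\cite{BRS} and solved in arbitrary graphs at nearly linear cost in~\cite{ABRS,AK}. Duncan, Kobourov and Kumar~\cite{DKK} introduced the distance constraint, solved both problems with $\cO(m)$ moves, and asked whether a penalty of $\cO(n)$ is possible. Devismes, Dieudonn\'e and Labourel~\cite{DDL} gave a negative answer for deterministic algorithms. The technique of~\cite{DKK} was also adapted by Bouchard et al.~\cite{BDLP} to the search for a treasure. In a different model, where the agent sees the labels of its neighbors and only has to visit the nodes of a weighted graph, a constant competitive ratio was recently obtained in~\cite{BCZ}, and randomization is known to help on cycles~\cite{BHV}.

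Several of our ingredients come from earlier work. Procedure {\tt Clear} is the algorithm of~\cite{PP}, confined to a set of nodes. Paying for long trips with subtrees of size $\Omega(r)$ is an idea of~\cite{DKK}. Growing a ball until its boundary is small goes back to Awerbuch~\cite{Awe}, and giving the ball an initial volume in order to reduce the logarithm is due to Garg, Vazirani and Yannakakis~\cite{GVY}. The existence of a cut of size $\cO(n^2/r^2)$ between two nodes at distance $r$ in a simple graph is classical in flow theory~\cite{ET}. For the estimation of cuts by sampling, see~\cite{Kar,HKTZZ}. Random walks that prefer unused edges are studied in~\cite{BCF,OS}, and Claim~\ref{cl:race} is an analogue for trails of the commute-time argument of~\cite{AKLLR}. The shape of the graphs in our lower bound, a chain of dense layers with hidden shortcuts, is taken from~\cite{DDL}.

\section{Preliminaries}\label{sec:prel}

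This section fixes the notation and presents the two procedures by which our agent explores edges.

For disjoint sets $X,Y\subseteq V$, let $e(X,Y)$ be the number of edges of $G$ between them, and let $\partial X=e(X,V\setminus X)$. These quantities count all edges, whether explored or not. A port is viewed as an edge oriented away from its node, and it is \emph{explored} once this edge has been traversed in either direction.

A node is \emph{known} once it has been visited. Its \emph{known distance} $d(v)$ is its distance from $s$ along explored edges, and it never increases. Our main algorithm takes unexplored ports only at nodes with $d(v)<D$. Thus every known node has $d(v)\le D$, the distance constraint holds, and the agent can reach any known node in at most $2D$ moves.

If the explored edges inside a set $Y$ connect it, a \emph{tour} of $Y$ is a closed walk of length $2|Y|-2$ around a spanning tree made of such edges. If, in addition, $d(v)<D$ for all $v\in Y$, then $Y$ is \emph{workable}. When the agent works in $Y$ and an unexplored port takes it outside $Y$, it immediately comes back by the same edge. We call this a \emph{bounce}. Its penalty is~$1$.

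We use Chernoff's bounds in the following form, obtained by applying Markov's inequality to $e^{\pm\eps Z}$. If $Z$ is binomial with mean $\mu$, $0<\eps\le1$ and $x>0$, then
\begin{equation}\label{eq:chernoff}
\Pr[Z\ge(1+\eps)\mu+x/\eps]\le e^{-x}
\qquad\text{and}\qquad
\Pr[Z\le(1-\eps)\mu-x/\eps]\le e^{-x}.
\end{equation}

The first procedure explores all the edges incident to a set.

\begin{lemma}\label{lem:clear}
Let the agent be in a workable set $Y$. There is a procedure ${\tt Clear}(Y)$ that explores all ports of $Y$, takes no other unexplored port, and ends where it started, with a penalty of at most $3|Y|+\partial Y$.
\end{lemma}

\begin{proof}
The agent makes a tour of $Y$. At each node $a$ of the tour, it runs the following loop, while maintaining a simple path $P$ from $a$ to its current node $u$. If $u$ has an unexplored port, the agent takes it. It then either bounces or reaches a node $v\in Y$. In the latter case, $P$ is cut back to $v$ if $v\in P$, and is extended to $v$ otherwise. If $u$ has no unexplored port and $u\ne a$, the agent steps back along $P$ and removes $u$ from it. If $u=a$ and $a$ has no unexplored port, the loop ends.

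A node is appended to $P$ only when it is entered by an unexplored edge. Hence the agent steps back from each node at most once in the whole procedure. The other repeated moves are those of the tour and at most $\partial Y$ bounces.
\end{proof}

The second procedure explores a random sample of the ports of a set. Its penalty does not depend on the number of edges inside the set.

\begin{lemma}\label{lem:sample}
Let $\ell\ge8$ be an integer, let $0<q\le(100\ell)^{-2}$, and let the agent be in a workable set $Y$. There is a procedure ${\tt Sample}(Y,q)$ that marks each port of $Y$ independently with probability $q$, explores all marked ports, takes unexplored ports only at nodes of $Y$, and ends where it started. If $n\le2^\ell$, its expected penalty is $\cO(\ell^3|Y|+\ell q\,\partial Y)$.
\end{lemma}

\begin{proof}
The agent follows a random trail, that is, a walk that uses no edge twice. To spread this trail evenly over $Y$, we add virtual edges to the graph.

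\medskip\noindent{\bf The virtual edges.}
Let $J$ be the least integer with $2^J\ge2|Y|$. Let $y_0,y_1,\dots,y_{2^J-1}$ be the successive nodes of a tour of $Y$, padded by repeating the last one. Form a rooted tree $\mathcal T$ from the dyadic subintervals of $[0,2^J)$ of lengths $2,4,\dots,2^J$, ordered by inclusion. Add each $v\in Y$ as a child of the interval of length $2$ that contains the first index $p$ with $y_p=v$. Put
\[
M=\lceil 20\ell/q\rceil\qquad\text{and}\qquad U=4000\ell^2,
\]
so that $M\ge2U$. Replace each edge of $\mathcal T$ by a \emph{bundle} of $M$ parallel \emph{links}. There are at most $5|Y|$ bundles. Let $\Gamma$ be the multigraph made of the links and of the edges inside $Y$ that are unexplored when the procedure starts.

To be at an interval $[p,p')$ means to be physically at $y_p$. A link between an interval of length $2^j$ and one of its at most two children is crossed by at most $2^{j-1}$ moves along the tour. Hence crossing one link of every bundle costs at most $J2^J\le4J|Y|$ moves in total.

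\medskip\noindent{\bf The procedure.}
Each port of $Y$, explored or not, and each end of each link receives an independent uniform \emph{stamp} in $[0,1]$. A port is marked if its stamp is at most $q$. At each step, the agent takes the unexplored port or unused link that has the smallest stamp at its current node, and it bounces if this leads out of $Y$. Apart from the bounces, it follows a trail of $\Gamma$. The trail stops as soon as $U$ links of one bundle have been used. It cannot get stuck earlier, since every bundle keeps at least $M/2$ unused links. Finally, the agent returns to its starting node and makes a tour of $Y$, during which it goes back and forth through each marked port that is still unexplored.

\medskip\noindent{\bf The penalty.}
Assume that $n\le2^\ell$, so that $J\le\ell+1$. The links, the return and the tour cost $\cO(UJ|Y|)=\cO(\ell^3|Y|)$. During the trail, a port at $v$ is taken only if its stamp is below the $(U+1)$th smallest stamp of a link at $v$. This has probability $(U+1)/(M+1)=\cO(\ell q)$, so the expected number of bounces is $\cO(\ell q\,\partial Y)$. There are at most $4^\ell$ ports. It is therefore enough to show that, with probability at least $1-4^{-\ell}$, no marked port is left unexplored by the trail.

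The event that the trail begins with a given sequence of edges of $\Gamma$ is invariant under permuting the stamps of the unused edges at the node reached. Thus, given the trail so far, its next edge is uniform among the unused edges of $\Gamma$ at the current node. In the next two claims, we condition on the trail so far and denote its current node by $x$.

\begin{claim}\label{cl:excursion}
Let $d_x$ be the number of unused edges of $\Gamma$ at $x$, and let $f$ be an unused edge of $\Gamma$. The probability that the trail uses $f$ by the time of its next arrival at $x$ is at most $2/d_x$.
\end{claim}

\begin{proofclaim}
Let $d_z$ be the number of currently unused edges at a node $z$, and fix an orientation $a\to b$ of $f$. Consider a trail $P$ of unused edges that starts at $x$, does not have $x$ as an inner node, and ends by crossing $f$ from $a$ to $b$. If each $z$ occurs $k_z$ times as an inner node of $P$, the agent follows $P$ with probability at most $\pi(P)/d_x$, where
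\[
\pi(P)=\prod_z\prod_{j=1}^{k_z}\frac1{d_z-2j+1}.
\]
Now consider another random trail that starts at $b$, crosses $f$, and then takes uniformly random unused edges until it arrives at $x$ or gets stuck. The probability that it is the reverse of $P$ is given by the same product, except that the denominators for $z=b$ are smaller by one. So this probability is at least $\pi(P)$. These events are disjoint for distinct $P$, and hence $\sum_P\pi(P)\le1$. Summing over the two orientations proves the claim.
\end{proofclaim}

\begin{claim}\label{cl:race}
Let $\mathcal B$ be a bundle and let $v\in Y$. The expected number of links of $\mathcal B$ used from now until the trail next leaves $v$ by a link, or stops, is at most $10\ell$.
\end{claim}

\begin{proofclaim}
Let $x'$ be a neighbor of $x$ in $\mathcal T$. Consider a departure from $x$ at a time when $x$ has $d_x$ unused edges. It goes to $x'$ with probability at least $M/(2d_x)$. By Claim~\ref{cl:excursion}, the expected number of links of $\mathcal B$ used from this departure to the next arrival at $x$, or to the stop, is at most $2M/d_x$. This is at most four times the former probability. Sum over the departures from $x$, up to and including the first one that goes to $x'$. As at most one of them goes to $x'$, the trail uses at most $4$ links of $\mathcal B$ in expectation until it has moved from $x$ to $x'$ or has stopped.

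Apply this successively along the path of $\mathcal T$ from $x$ to $v$, and then from $v$ to its parent. The total is at most $4(2J+1)\le10\ell$.
\end{proofclaim}

Fix $\mathcal B$ and $v$. Cut the trail into \emph{epochs}, each of which ends when it has used $20\ell$ links of $\mathcal B$. An epoch is \emph{bad} if it is completed and the trail does not leave $v$ by a link during it. By Claim~\ref{cl:race} and Markov's inequality, each epoch is bad with probability at most $1/2$, given the previous ones. By Hoeffding's inequality, the probability that at least $150\ell$ of the first $200\ell$ epochs are bad is at most $e^{-25\ell}$. For the bundle that stops the trail, exactly $200\ell$ epochs are completed. So, except with probability $5\cdot4^\ell e^{-25\ell}$, the trail leaves every $v\in Y$ by more than $50\ell$ links.

On the other hand, $qM\le21\ell$. By~\eqref{eq:chernoff}, except with probability $2^\ell e^{-8\ell}$, every $v\in Y$ has at most $50\ell$ link ends of stamp at most $q$. If both properties hold, the trail leaves every $v$ by some link of stamp larger than $q$, and at that moment all marked ports of $v$ are explored. The two failure probabilities add up to less than $4^{-\ell}$.
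\end{proof}

\section{An Algorithm for Distance-constrained Exploration}\label{sec:upper}

This section proves the upper bound. We first explain the ideas, then describe the algorithm, and finally analyze it.

\subsection{Overview of the Algorithm}

\subsubsection{At a Glance}

By Lemma~\ref{lem:clear}, the agent can finish a workable set at a penalty of roughly its boundary. So it suffices to partition the graph into workable sets with few edges between them. With a map, we would grow a ball around the unfinished nodes close to $s$. There are $\Theta(r)$ admissible radii, and one of them gives a small boundary.

Without a map, the agent estimates boundaries by sampling ports. If the ports of a set $S$ are sampled with probability $q$, the estimate of $\partial S$ has an error of about $|S|/q$, ignoring logarithms. Going back and forth through every sampled port would cost $qm$, and the sum $qm+n/q$ is at least $\sqrt{nm}$, which is too large. Lemma~\ref{lem:sample} removes the term $qm$, provided that the set on which it is used has a small boundary.

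\subsubsection{A Closer Look}

We need a small cut in order to sample cheaply, and a dense sample in order to find a small cut. We obtain both gradually. Each node has a \emph{rank}, and the sampling probability doubles from one rank to the next. A set of nodes of the same rank is \emph{promoted} when its current sample indicates that the next one is affordable.

The difficulty is that sampling keeps revealing new nodes, which start at rank $0$. The agent cannot resample a large set each time a few nodes join it. We therefore also promote a set when clearly more than half of its sampled boundary leads to nodes of higher rank. Such a promotion tends to shrink the boundary of the set of higher-rank nodes, and this pays for it (Lemma~\ref{lem:promotions}).

When no promotion is possible, the nodes of each rank send almost as much sampled weight to lower ranks or to the outside as they send to higher ranks. Consequently, the nodes of low rank in any set $S$ make themselves felt in the estimate of the boundary of $S$, and their sampling errors are dominated by this estimate (Lemma~\ref{lem:stable}). The estimate is then reliable up to a constant factor, which is what a tight bound requires, and the agent can grow its ball in the sample.

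\subsection{Formal Description}

Let $g=\lfloor(D-r)/6\rfloor$. We assume that
\begin{equation}\label{eq:larger}
g\ge4\log_2(1+r^3).
\end{equation}
This fails only when $r$ is bounded in terms of $\alpha$, a case treated in the proof of Theorem~\ref{th:upper}. Under~\eqref{eq:larger}, the numbers $g$, $r$ and $D$ are within constant factors of each other.

The algorithm runs phases $\ell=8,9,10,\dots$ Phase $\ell$ is interrupted as soon as its own penalty reaches $2^\ell$, and the next phase starts from the current position. Only the map of the explored graph and the discovery tree, defined below, are kept between phases. The parameters of phase $\ell$ are
\[
\eps=\frac1{100\ell},\qquad \Lambda=\frac{5\ell}{\eps},\qquad K=55\Lambda,\qquad
q_i=2^{i-\ell}\eps^2\quad(0\le i\le\ell),\qquad \kappa=\frac{\Lambda}{q_\ell}=\cO(\ell^4).
\]

\paragraph{Blocks.}
In the \emph{discovery tree}, rooted at $s$, the parent of a known node is the node from which it was first entered. If the depth of a node $a$ in this tree is a multiple of $g$, the \emph{block} rooted at $a$ consists of $a$ and its descendants at tree distance less than $2g$. Blocks grow as nodes are discovered, and each node lies in at most two of them. The \emph{home block} of a node of depth $h$ is the one rooted at its ancestor of depth $g\cdot\max\{0,\lfloor h/g\rfloor-1\}$. It contains that node, and it has more than $g$ nodes unless its root is $s$.

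Initially no block is \emph{open}. A known node is \emph{awake} if it lies in an open block. The agent only opens the home block of a node $v$ with $d(v)\le r+2g$. All present and future nodes of this block are at tree distance less than $4g$ from $v$. Hence every awake node has known distance less than $r+6g\le D$.

\paragraph{Ranks and marks.}
Every node of $V$ has a rank in $\{0,\dots,\ell+1\}$, initially $0$. Nodes of rank $\ell+1$ are called \emph{cleared}. Let $Z_i$ be the current set of nodes of rank at least $i$. For $1\le i\le\ell$, each port of $G$ is \emph{$i$-marked} with probability $q_i$, independently for all ports and all $i$. No port is $0$-marked. Let $a_i(X,Y)$ be the number of $i$-marked ports that lead from $X$ to $Y$. Ranks are changed by two operations on workable sets.
\begin{itemize}
\item To \emph{promote} a set $Y$ of nodes of rank $i<\ell$, the agent runs ${\tt Sample}(Y,q_{i+1})$ and gives them rank $i+1$. The marks drawn by this call are the $(i+1)$-marks of $Y$. We denote by $Y^+$ the set made of $Y$, the nodes discovered during the call, and the nodes of rank $i$ with an $i$-marked port leading into $Y$.
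\item To \emph{clear} a set $Y$, the agent runs ${\tt Clear}(Y)$ and gives its nodes rank $\ell+1$. We denote by $Y^+$ the set made of $Y$ and its neighbors.
\end{itemize}
In both cases $Y^+$ is connected by explored edges. For the analysis, all stamps and marks are drawn in advance, and the agent looks at them only in the corresponding call to {\tt Sample}. At a node of rank $i\le\ell$, all $i$-marked ports are explored.

\paragraph{Ripe sets.}
For a set $Y$ of nodes of the same rank $i\le\ell$, let
\[
\up(Y)=a_i(Y,Z_{i+1})\qquad\text{and}\qquad \out(Y)=a_i\big(Y,V\setminus(Y\cup Z_{i+1})\big).
\]
Such a set is \emph{ripe} if it is nonempty, its nodes are awake, it is connected by $i$-marked ports (ignoring orientations), and
\begin{equation}\label{eq:ripe}
\out(Y)\le(1-6\eps)\,\up(Y)+K|Y|\quad\text{if }i<\ell,
\qquad\qquad \out(Y)=0\quad\text{if }i=\ell.
\end{equation}
Ripe sets are workable, and the agent can recognize them. The state is \emph{stable} if no set is ripe. The quantities in~\eqref{eq:ripe} are additive over the components defined by the $i$-marked ports. So, in a stable state, \eqref{eq:ripe} fails for every nonempty set of awake nodes of rank $i$, connected or not.

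\begin{algorithm}[ht]
\caption{${\tt Settle}(W)$}
\small
\ForEach{node $u$ reached during a tour of $W$}{
\While{some ripe set $Y$ contains $u$}{
promote $Y$ if its rank is less than $\ell$, and clear it otherwise\;
${\tt Settle}(Y^+)$\;
}
}
\end{algorithm}

\paragraph{Balls.}
A node $v$ of rank $i\le\ell$ has \emph{weight} $\omega(v)=1/q_i$, and $\omega(S)$ denotes the total weight of a set $S$. A port at $v$ is \emph{live} if it is $i$-marked and leads to a node of rank at most $i$. It then has weight $\omega(v)$. For a set $S$ of non-cleared nodes, let $\beta(S)$ be the total weight of the live ports that leave $S$. This is the estimate of the boundary used by the agent. Let also $\mu(S)=\sum_{v\in S}(3\deg(v)+\kappa)$.

Given a nonempty set $S_0$ of non-cleared nodes, let $S_t$ be the set of nodes reachable from $S_0$ through at most $t$ live ports. For $g\le t<2g$, define
\[
\rho_1(t)=\frac{\beta(S_t)}{|S_t|+|S_{2g}|/r}
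\qquad\text{and}\qquad
\rho_2(t)=\frac{\beta(S_t)}{\mu(S_t)+\mu(S_{2g})/r}.
\]
For each of the two ratios, select $\lfloor g/2\rfloor+1$ indices at which it is smallest. Some index $\theta$ is selected twice, and we call it a \emph{good radius}. The \emph{pieces} of $S_\theta$ are the components defined on $S_\theta$ by the live ports, ignoring orientations.

\begin{algorithm}[ht]
\caption{Phase $\ell$}
\small
\Forever{
\While{some known node $v$ with $d(v)\le r+2g$ is not awake}{
open the home block $W$ of $v$; go to $v$; ${\tt Settle}(W)$\;
}
$S_0:=$ the set of known non-cleared nodes $v$ with $d(v)\le r$\;\label{line:source}
\lIf{$S_0=\emptyset$}{stop the exploration}
compute a good radius $\theta$ and the pieces of $S_\theta$\;
\lForEach{piece $S$}{go to $S$ and clear it}
\lForEach{piece $S$}{go to $S$ and run ${\tt Settle}(S^+)$}
}
\end{algorithm}

A \emph{round} is an iteration of the main loop with $S_0\neq\emptyset$. Live ports are explored, so the nodes of $S_{2g}$ have known distance at most $r+2g$ and are awake. In particular, the pieces are workable.

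\subsection{Formal Proof}

Until the proof of Theorem~\ref{th:upper}, we consider one phase and ignore its interruption. The first lemma holds for all values of the random bits.

\begin{lemma}\label{lem:basic}
We have the following three properties.
\begin{enumerate}
\item The state is stable whenever line~\ref{line:source} of the phase is reached.
\item Every piece has more than $g$ nodes.
\item The phase stops after at most $r+1$ rounds, and all edges are then explored.
\end{enumerate}
\end{lemma}

\begin{proof}
Ranks only increase, so all calls to {\tt Settle} terminate. A set that becomes ripe when a block is opened meets this block. Suppose that a set $Y'$ of rank $j$ becomes ripe through an operation on $Y$. If it contains no node of $Y$ and no newly discovered node, then $\up(Y')$ has changed, so $Y'$ has a $j$-marked port leading to a node of $Y$ that has just entered $Z_{j+1}$. In all cases, $Y'$ meets $Y^+$.

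Hence, each time a set becomes ripe, a call to {\tt Settle} visits one of its nodes before line~\ref{line:source} is reached again. This call does not continue its tour while the set is ripe. Considering the last time at which a set became ripe gives the first property.

In a stable state, every nonempty set $S$ of awake non-cleared nodes is left by a live port. Indeed, if $Y$ is the set of its nodes of minimum rank, then $\out(Y)>0$, and the ports counted by $\out(Y)$ are live and leave $S$. Each piece contains a node of $S_0$, together with all nodes reachable from it through at most $g$ live ports. Each of these $g$ steps adds a node, which gives the second property.

If some node is not cleared, a non-cleared node closest to $s$ in $G$ is joined to $s$ by a shortest path of explored edges, so it belongs to $S_0$. Thus the phase stops only when all nodes are cleared. The same argument shows by induction that, after $j$ rounds, all nodes at distance less than $j$ from $s$ are cleared.
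\end{proof}

The next lemma contains all that we need to know about the marks. It holds for all sets at once, so it applies to sets that the agent chooses after seeing the marks.

\begin{lemma}\label{lem:marks}
If $n\le2^\ell$, then with probability at least $1-2^{-\ell}$ the following two properties hold for every $0\le i\le\ell$.
\begin{itemize}
\item[{\rm(M1)}] For every $Y\subseteq V$, both $a_i(Y,V\setminus Y)$ and $a_i(V\setminus Y,Y)$ differ from $q_i\,\partial Y$ by at most $\eps q_i\,\partial Y+\Lambda|Y|$.
\item[{\rm(M2)}] For all disjoint sets $Y_1,\dots,Y_k$ and every $P\subseteq\{1,\dots,k\}$, writing $Y_{<j}=Y_1\cup\dots\cup Y_{j-1}$,
\[
\sum_{j\in P}a_i(Y_j,Y_{<j})\le(1+\eps)q_i\sum_{j\in P}e(Y_j,Y_{<j})+\Lambda\sum_{j=1}^k|Y_j|.
\]
In particular, $a_i(X,Y)\le(1+\eps)q_i\,e(X,Y)+\Lambda(|X|+|Y|)$ for disjoint $X$ and $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
For $i=0$, both properties are trivial, since $q_0\,\partial Y\le|Y|$. Let $i\ge1$, and discard empty sets. An instance of (M2) that involves $t$ nodes is described by a list of $t$ nodes with two bits each, so there are at most $(4n)^t$ of them. Property (M1) consists of at most $4n^t$ inequalities with $|Y|=t$. Each inequality concerns a binomial variable and, by~\eqref{eq:chernoff}, fails with probability at most $e^{-\eps\Lambda t}=e^{-5\ell t}$. The total is at most $2\ell\sum_{t\ge1}(4ne^{-5\ell})^t\le2^{-\ell}$.
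\end{proof}

In Lemmas~\ref{lem:stable} to~\ref{lem:promotions}, we assume (M1) and (M2). The first of them is the key property of stable states.

\begin{lemma}\label{lem:stable}
In a stable state, let $S$ be a set of awake non-cleared nodes, and let $S^-$ be the set of its nodes of rank less than $\ell$. Then
\[
\partial S^-+48\Lambda\,\omega(S^-)\le6\beta(S).
\]
\end{lemma}

\begin{proof}
Let $Y_i$ be the set of nodes of $S$ of rank $i$, let $L_i=Y_0\cup\dots\cup Y_i$, and let $L_{-1}=\emptyset$. Let $\beta_i$ be the contribution of the ports of $Y_i$ to $\beta(S)$. Fix $i<\ell$. By stability, $\up(Y_i)\le\out(Y_i)/(1-6\eps)-K|Y_i|$. Hence (M1) gives
\[
(1-\eps)q_i\,\partial Y_i\le\up(Y_i)+\out(Y_i)+\Lambda|Y_i|\le\frac{2-6\eps}{1-6\eps}\,\out(Y_i)-54\Lambda|Y_i|.
\]
Moreover, by (M2),
\[
\out(Y_i)=a_i(Y_i,L_{i-1})+q_i\beta_i\le(1+\eps)q_i\,e(Y_i,L_{i-1})+\Lambda|L_i|+q_i\beta_i.
\]
Since $\eps\le1/100$, we have $\frac{(2-6\eps)(1+\eps)}{(1-6\eps)(1-\eps)}\le2+12\eps\le3$. It follows that
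\begin{equation}\label{eq:onerank}
\partial Y_i\le(2+12\eps)\,e(Y_i,L_{i-1})+3\beta_i+3\Lambda\frac{|L_i|}{q_i}-54\Lambda\frac{|Y_i|}{q_i}.
\end{equation}
Fix $j<\ell$ and sum~\eqref{eq:onerank} over $i\le j$. We have $\sum_{i\le j}\partial Y_i=\partial L_j+2\sum_{i\le j}e(Y_i,L_{i-1})$. Since $q_{i+1}=2q_i$, we also have $\sum_{i\le j}|L_i|/q_i\le2\omega(L_j)$. Therefore
\[
\partial L_j+48\Lambda\,\omega(L_j)\le12\eps\sum_{i\le j}e(Y_i,L_{i-1})+3\beta(S).
\]
Let $A=\max_{j<\ell}\partial L_j$. Each of the at most $\ell$ terms of the last sum is at most $A$, so the right-hand side is at most $A/2+3\beta(S)$. Choosing $j$ with $\partial L_j=A$ gives $A\le6\beta(S)$. Choosing $j=\ell-1$ then gives the lemma.
\end{proof}

We can now show that the balls chosen by the agent have small estimated boundaries. Put
\[
\Psi=\min\Big\{\frac{n^2}{r^2},\ \frac{m\log r}{r}\Big\}.
\]

\begin{lemma}\label{lem:balls}
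The sum of $\beta(S_\theta)$ over all rounds is $\cO(\Psi+\kappa n)$.
\end{lemma}

\begin{proof}
The sets $S_\theta$ of different rounds are disjoint, and there are at most $r+1$ rounds. So the denominators of $\rho_1(\theta)$ add up to at most $3n$, and those of $\rho_2(\theta)$ to at most $3\mu(V)=18m+3\kappa n$. It is thus enough to prove the two claims below for each round.

Fix a round, and let $P_t=S_t\setminus S_{t-1}$. A live port that leaves $S_t$ goes from $P_t$ to $P_{t+1}$. By (M1), a node $v\in S_{2g}$ of rank $i$ has at most $2q_i\deg(v)+\Lambda$ ports that are $i$-marked. If $i<\ell$, stability implies that it has more than $K$ of them, so $\Lambda/q_i\le\deg(v)$. If $i=\ell$, then $\Lambda/q_i=\kappa$. In both cases,
\begin{equation}\label{eq:weight}
\Lambda\,\omega(v)\le\deg(v)+\kappa,
\end{equation}
and the live ports of $v$ have total weight at most $3\deg(v)+\kappa$.

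\begin{claim}
$\rho_2(\theta)=\cO((\log r)/r)$.
\end{claim}

\begin{proofclaim}
Let $x_t=\mu(S_t)+\mu(S_{2g})/r$. We have $\beta(S_t)\le\mu(P_t)=x_t-x_{t-1}$, and so $\rho_2(t)\le\ln(x_t/x_{t-1})$. Hence the $g$ values of $\rho_2$ add up to at most $\ln(r+1)$. At least $g/2$ of them are at least $\rho_2(\theta)$.
\end{proofclaim}

\begin{claim}
$\rho_1(\theta)=\cO(n/r^2+\kappa)$.
\end{claim}

\begin{proofclaim}
Let $W_t=\Lambda\,\omega(S_t)$. For each rank $i$, apply (M2) to the nodes of $P_t$ of rank $i$ and the nodes of $P_{t+1}$ of rank at most $i$. Divide by $q_i$ and sum over $i$. As $G$ is simple, we get
\begin{equation}\label{eq:layer}
\beta(S_t)\le2|P_t||P_{t+1}|+\Lambda\,\omega(P_t)+2\Lambda\,\omega(P_{t+1})\le2|P_t||P_{t+1}|+2W_{t+1}.
\end{equation}
By Lemma~\ref{lem:stable}, we also have
\begin{equation}\label{eq:W}
W_t\le\beta(S_t)/8+\kappa|S_t|.
\end{equation}

Let $z=|S_{2g}|(n+\kappa)/r^3$. Call an index $g\le t<2g$ \emph{steep} if $W_{t+1}+z>2(W_t+z)$. By~\eqref{eq:weight}, the nondecreasing sequence $W_t+z$ stays between $z$ and $(1+r^3)z$. So, by~\eqref{eq:larger}, at most $g/4$ indices are steep. If $t$ is not steep, then \eqref{eq:layer} and~\eqref{eq:W} give
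\begin{equation}\label{eq:notsteep}
\beta(S_t)\le4|P_t||P_{t+1}|+8\kappa|S_t|+4z.
\end{equation}

Let $\delta_t=\sqrt{|S_t|}-\sqrt{|S_{t-1}|}$. Call $t$ \emph{wide} if $\delta_t+\delta_{t+1}>8\sqrt n/g$. Since $\sum_t\delta_t\le\sqrt n$, fewer than $g/4$ indices are wide. We have $|P_t|\le\min\{|S_t|,\,2\delta_t\sqrt{|S_t|}\}$ and $|P_{t+1}|=2\delta_{t+1}\sqrt{|S_t|}+\delta_{t+1}^2$. So, if $t$ is not wide,
\[
|P_t||P_{t+1}|\le(4\delta_t\delta_{t+1}+\delta_{t+1}^2)|S_t|\le\frac{128n}{g^2}|S_t|.
\]
With~\eqref{eq:notsteep}, this shows that more than $g/2$ indices satisfy $\rho_1(t)\le512n/g^2+8\kappa+4(n+\kappa)/r^2$. A good radius therefore satisfies this inequality too.
\end{proofclaim}
This concludes the proof of the lemma.
\end{proof}

Let $Q$ be the sum of $\partial S$ over all sets $S$ cleared during the phase, either as pieces or in {\tt Settle}. We now pass from the estimates to these true boundaries.

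\begin{lemma}\label{lem:Q}
$Q=\cO(\Psi+\kappa n)$.
\end{lemma}

\begin{proof}
Let $S$ be a piece. In the stable state in which it is computed, let $Y=S\setminus S^-$ be the set of its nodes of rank $\ell$. Let $C$ be the set of all nodes cleared before $S$. An $\ell$-marked port that leaves $Y$ leads to $C$, leads to $S^-$, or is a live port that leaves $S$. By (M1) and (M2),
\[
(1-\eps)\,\partial Y\le\frac{a_\ell(S,C)}{q_\ell}+(1+\eps)\,\partial S^-+\beta(S)+2\kappa|S|.
\]
Since $\partial S\le\partial Y+\partial S^-$, Lemma~\ref{lem:stable} gives
\begin{equation}\label{eq:piece}
(1-\eps)\,\partial S\le\frac{a_\ell(S,C)}{q_\ell}+13\beta(S)+2\kappa|S|.
\end{equation}
A set cleared in {\tt Settle} has rank $\ell$ and satisfies $\out(S)=0$. By (M1), it satisfies~\eqref{eq:piece} with $\beta(S)=0$.

Sum~\eqref{eq:piece} over all cleared sets. These sets partition $V$, so the numbers $e(S,C)$ add up to $Q/2$. By (M2), the terms $a_\ell(S,C)/q_\ell$ add up to at most $(1+\eps)Q/2+\kappa n$. No live port joins two pieces of a round, so their values $\beta(S)$ add up to $\beta(S_\theta)$. Hence
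\[
\frac{1-3\eps}{2}\,Q\le13\sum_{\text{rounds}}\beta(S_\theta)+3\kappa n,
\]
and we conclude by Lemma~\ref{lem:balls}.
\end{proof}

It remains to pay for the promotions. For $i<\ell$, let $\Sigma_i$ be the sum of $q_i\,\partial Y$ over the sets $Y$ promoted from rank $i$.

\begin{lemma}\label{lem:promotions}
$\Sigma_i=\cO(\ell q_iQ+\ell^3n)$.
\end{lemma}

\begin{proof}
Let $Y_1,Y_2,\dots$ be the successive groups of nodes that enter $Z_{i+1}$. Each of them is either a set promoted from rank $i$, or the part of a cleared set that had rank at most $i$. Let $P$ be the set of indices of the first kind. Put $I_j=e(Y_j,Y_{<j})$ and $F_j=\partial Y_j-I_j$. An edge between two groups is counted in $F_j$ for the earlier one and in $I_j$ for the later one, so $\sum_jI_j=\sum_jF_j$. If $Y_j$ comes from a cleared set $S$, the edges counted in $F_j$ leave $S$. Thus $\sum_{j\in P}I_j\le\sum_{j\in P}F_j+Q$, and so
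\[
2q_i\sum_{j\in P}I_j\le\Sigma_i+q_iQ.
\]
For $j\in P$, the set $Y_j$ is ripe when it is promoted, and at that time $\up(Y_j)=a_i(Y_j,Y_{<j})$. Using (M1), \eqref{eq:ripe} and then (M2), we get
\begin{align*}
(1-\eps)\Sigma_i&\le(2-6\eps)\sum_{j\in P}a_i(Y_j,Y_{<j})+(K+\Lambda)n\\
&\le(1-3\eps)(1+\eps)(\Sigma_i+q_iQ)+(K+3\Lambda)n.
\end{align*}
As $(1-3\eps)(1+\eps)\le1-2\eps$, it follows that $\eps\Sigma_i\le q_iQ+58\Lambda n$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{th:upper}
Let $\alpha>0$ be a constant. There is a randomized algorithm that, given $\alpha$ and $r\ge2$, solves distance-constrained exploration in every graph whose source has eccentricity $r$, with an expected penalty of
\[
\cO\Big(\min\Big\{\frac{n^2}{r^2},\ \frac{m\log r}{r}\Big\}+n\log^5n\Big).
\]
\end{theorem}

\begin{proof}
If~\eqref{eq:larger} fails, then $r=\cO(1)$. The agent then takes the ports in breadth-first order, with one round trip from $s$ for each. Every known node has known distance at most $r$, and the penalty is $\cO(rm)=\cO(\Psi)$. From now on, we assume~\eqref{eq:larger}. The algorithm respects the constraint because it only works in workable sets. By Lemma~\ref{lem:basic}, it stops only when the exploration is complete.

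Consider an uninterrupted phase $\ell$ with $2^\ell\ge n$, and condition on the previous phases. Define its \emph{nominal penalty} by charging each call to {\tt Sample} the bound of Lemma~\ref{lem:sample} instead of its actual penalty. Under (M1) and (M2), the nominal penalty has the following parts.
\begin{itemize}
\item At most $2n/g+1$ blocks are opened, and their total size is at most $2n$. Going to them and touring them costs $\cO(n)$.
\item By Lemma~\ref{lem:basic}, there are at most $n/g$ pieces. Going twice to each costs $\cO(n)$.
\item Clearing the sets $S$ and touring the sets $S^+$ costs $\cO(n+Q)$, by Lemma~\ref{lem:clear} and since $|S^+|\le|S|+\partial S$.
\item The sets promoted from rank $i$ are disjoint, so their calls to {\tt Sample} are charged $\cO(\ell^3n+\ell\Sigma_i)$. For such a set $Y$, (M1) shows that $Y^+$ has at most $(1+\Lambda)|Y|+2q_i\,\partial Y$ nodes besides the newly discovered ones. So the tours of these sets $Y^+$ cost $\cO(\ell^2n+\Sigma_i)$.
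\end{itemize}
By Lemma~\ref{lem:promotions}, the total is $\cO(\ell^5n+Q+\ell^2Q\sum_iq_i)$. Since $\sum_iq_i\le2\eps^2$, Lemma~\ref{lem:Q} bounds it by $\Pi_\ell=c\,(\Psi+\ell^5n)$, for a constant $c\ge1$.

For the sake of the analysis, cut the phase just before the first move or call to {\tt Sample} that would take the nominal penalty above $\Pi_\ell$. Each call to {\tt Sample} uses fresh random bits, so its expected penalty given the past is at most its charge. Thus the cut phase has an expected penalty of at most $\Pi_\ell$. By Lemma~\ref{lem:marks}, nothing is cut with probability at least $1-2^{-\ell}$. By Markov's inequality, the real phase is therefore interrupted with probability at most $(\Pi_\ell+1)/2^\ell$.

Let $\ell^*$ be the least $\ell\ge8$ with $2^\ell\ge8\Pi_\ell$. Then $2^{\ell^*}\ge n$, $\ell^*=\cO(\log n)$ and $2^{\ell^*}=\cO(\Psi+n\log^5n)$. The ratio $\Pi_\ell/2^\ell$ decreases for $\ell\ge8$, so each phase $\ell\ge\ell^*$ is interrupted with conditional probability at most $1/4$. The expected total penalty is at most
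\[
\sum_{\ell<\ell^*}2^\ell+\sum_{k\ge0}4^{-k}\,2^{\ell^*+k}\le3\cdot2^{\ell^*},
\]
which proves the theorem.
\end{proof}

\section{A Lower Bound for Randomized Algorithms}\label{sec:lower}

\subsection{Overview of the Proof}

We use a chain of $D+2$ levels of $w$ nodes, in which consecutive levels are completely joined and the port numbers are random. A constant number of shortcuts, hidden in random edges, bring the eccentricity down to $r$. Until it finds a shortcut, the agent may not enter the last level. To have a good chance of finding one, it must explore a constant fraction of the edges between some two consecutive levels.

An unexplored port takes the agent up or down the chain almost like a step of an unbiased walk. If such a walk climbs out of a given level $\Omega(w^2)$ times, it must be pushed back $\Omega(w^2)$ times in order to stay below the last level, and the agent can push only with repeated moves. The walk is not exactly unbiased, because explored edges are no longer available. To handle this, we measure the height of the agent by a function that is harmonic on the remaining edges, and we show that this function changes slowly.

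\subsection{Formal Proof}

Let $w\ge80$. The graph $G_0$ has \emph{levels} $V_0,\dots,V_{D+1}$ of $w$ nodes each, with $s\in V_0$. For $0\le i\le D$, its \emph{layer} $E_i$ consists of all $w^2$ edges between $V_i$ and $V_{i+1}$. A spanning subgraph $H$ of $G_0$ is \emph{dense} if each node misses at most $w/20$ of its edges.

Fix $0\le j\le D$, and call the nodes of $V_{j+1}\cup\dots\cup V_D$ \emph{inner}. For a dense $H$, let $\phi_H$ be the unique function that equals $0$ on $V_0\cup\dots\cup V_j$, equals $D+1-j$ on $V_{D+1}$, and is \emph{harmonic} at the inner nodes: its value at such a node is the average of its values at the neighbors in $H$. By the maximum principle, $0\le\phi_H\le D+1$.

\begin{lemma}\label{lem:harmonic}
Let $H$ be dense. We have the following two properties.
\begin{enumerate}
\item If $j\le i\le D$, $u\in V_i$ and $v\in V_{i+1}$, then $1/2\le\phi_H(v)-\phi_H(u)\le3/2$.
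\item If $H'$ is dense and is obtained by deleting one edge of $H$, then $|\phi_{H'}-\phi_H|\le9/w$ at every node.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma=1/20$. Call the differences in the first property \emph{slopes}, and let $A$ be the largest absolute value of a slope. By harmonicity, the value at an inner node of $V_i$ is within $\gamma A/2$ of the average over all of $V_{i-1}\cup V_{i+1}$. So the values within a level differ by at most $\gamma A$, and the slopes within a layer differ by at most $2\gamma A$. Also by harmonicity, the sum $I$ of the slopes of the edges of $H$ in $E_i$ is the same for all $j\le i\le D$. It differs from the sum over all of $E_i$ by at most $\gamma w^2A$. Hence every slope is within $3\gamma A$ of $I/w^2$. The slopes along a shortest path of $G_0$ from $V_j$ to $V_{D+1}$ have average $1$, so every slope is within $6\gamma A$ of $1$. Thus $A\le10/7$ and $6\gamma A<1/2$, which proves the first property.

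Let $uv$ be the deleted edge, and let $\psi=\phi_{H'}-\phi_H$. Write $\langle f,f'\rangle_H=\sum_{xy\in H}(f(x)-f(y))(f'(x)-f'(y))$. Since $\psi$ vanishes outside the inner nodes, $\langle\phi_H,\psi\rangle_H=\langle\phi_{H'},\psi\rangle_{H'}=0$. Hence
\[
\langle\psi,\psi\rangle_{H'}=(\phi_H(u)-\phi_H(v))(\psi(u)-\psi(v))\le\tfrac32|\psi(u)-\psi(v)|.
\]
As $H'$ is dense, we can greedily find at least $w/2$ internally disjoint paths of length $3$ from $u$ to $v$ in their layer. By the Cauchy--Schwarz inequality, $\langle\psi,\psi\rangle_{H'}\ge\frac w6(\psi(u)-\psi(v))^2$. So $|\psi(u)-\psi(v)|\le9/w$.

Merge all the non-inner nodes of $H'$ into one node $o$, keeping parallel edges. The Laplacian of $\psi$ vanishes at the inner nodes other than $u$ and $v$. If $u$ and $v$ are both inner, it has opposite values at them, so it also vanishes at $o$. Otherwise, $o$ is one of them. By the maximum principle, all values of $\psi$ lie between $\psi(u)$ and $\psi(v)$. Since $\psi(o)=0$, the second property follows.
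\end{proof}

Put $\eta=1/(2000(6\alpha+7))$ and $\zeta=\eta/200$. Number the ports of each node of $G_0$ uniformly at random, independently for different nodes. Let an arbitrary agent move in $G_0$ from $s$. Let $T$ be the first time at which one of the following events occurs:
\begin{itemize}
\item[(a)] the agent stops or enters $V_{D+1}$;
\item[(b)] its penalty is at least $\zeta w^2$;
\item[(c)] some layer has $\lfloor\eta w^2\rfloor$ explored edges.
\end{itemize}

\begin{lemma}\label{lem:chain}
There is a constant $c_0$, depending only on $\alpha$, such that if $w\ge c_0(D+1)$, then event {\rm(c)} occurs at time $T$ with probability at most $1/10$.
\end{lemma}

\begin{proof}
We only consider the moves made up to time $T$, and we call a move \emph{new} if it is not repeated. Given the past, a new move from $u$ follows a uniformly random unexplored edge at $u$. Let $p\le\zeta w^2+1$ be the penalty, and let $p_v$ be the number of repeated moves that enter $v$.

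\begin{claim}\label{cl:degree}
With probability at least $0.95$, each node $v$ has at most $\lfloor w/20\rfloor+p_v$ explored edges.
\end{claim}

\begin{proofclaim}
The neighbors of $v$ form at most two levels, which are not adjacent and are incident to at most $4\eta w^2$ explored edges in total. So at most $4\eta w^2$ new moves start at these neighbors. A new move from a neighbor with at least $w/2$ unexplored edges enters $v$ with probability at most $2/w$. By comparison with a binomial variable and~\eqref{eq:chernoff}, at most $17\eta w$ such moves enter $v$, except with probability $e^{-\eta w}$. Moreover, at most $8\eta w$ neighbors ever have fewer than $w/2$ unexplored edges, and each has a single edge to $v$.

So at most $25\eta w$ new moves enter $v$, and at most $25\eta w+p_v+1$ moves leave it. Finally, $50\eta w+1\le\lfloor w/20\rfloor$. For $c_0$ large enough, a union bound over the at most $w^2$ nodes proves the claim.
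\end{proofclaim}

We maintain a dense graph $H$, initially $G_0$. After each new move, we delete its edge from $H$, unless one of its endpoints already misses $\lfloor w/20\rfloor$ edges. In that case, the edge stays in $H$ and is called a \emph{ghost}. Thus $H$ consists of the unexplored edges and the ghosts. Under the conclusion of Claim~\ref{cl:degree}, a node $v$ is the cause of at most $p_v$ ghosts, so there are at most $p$ ghosts in total.

Fix $j$, and let $F_j$ be the number of new moves from $V_j$ to $V_{j+1}$. We follow the value of $\phi_H$ at the position of the agent. By Lemma~\ref{lem:harmonic}, it changes as follows.
\begin{itemize}
\item The deletions decrease it by at most $(D+1)w^2\cdot9/w=9(D+1)w$ in total.
\item The repeated moves decrease it by at most $3p/2$ in total.
\item The new moves that start in $V_0\cup\dots\cup V_j$ increase it by at least $F_j/2$ in total.
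\item Consider a new move from an inner node $u$ that has $k$ unexplored edges and $h$ ghosts, so that $k+h\ge w$. By harmonicity, the conditional mean of the change is at least
\[
-\tfrac32\min\{1,h/k\}\ \ge\ -\frac{3h}{k+h}\ \ge\ -\frac{3h}{w}.
\]
At most $2w$ new moves start at $u$, and each ghost has two endpoints. So these conditional means add up to at least $-12$ times the final number of ghosts.
\end{itemize}
Let $N_j$ be the sum, over the moves of the last kind, of the change minus its conditional mean. It is the final value of a martingale with at most $(D+1)w^2$ steps, each of variance at most $9/4$. By Chebyshev's inequality and a union bound, with probability at least $0.95$ we have $|N_j|\le10(D+1)w$ for all $j$.

Hence, with probability at least $0.9$, we have for all $j$
\[
D+1\ \ge\ \frac{F_j}2-\frac{27p}2-19(D+1)w,
\]
and so $F_j\le27p+40(D+1)w$. The crossings of $E_j$ alternate in direction, beginning with one from $V_j$ to $V_{j+1}$, and at most $F_j+p$ of them have this direction. So the number of explored edges of $E_j$ is at most $2F_j+p\le55p+80(D+1)w$. For $c_0\ge400/\eta$, this is at most $0.475\,\eta w^2+55<\lfloor\eta w^2\rfloor$.
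\end{proof}

\begin{theorem}\label{th:lower}
Let $\alpha>0$ be a constant, and let $r\ge6$, $n\ge2r$ and $m\ge2n$ be integers. For every randomized distance-constrained exploration algorithm, there is a graph with $n$ nodes and at most $m$ edges, whose source has eccentricity $r$, in which the expected penalty is
\[
\Omega\Big(\min\Big\{\frac{n^2}{r^2},\ \frac mr\Big\}+n\Big).
\]
\end{theorem}

\begin{proof}
First attach to $s$ a path of length $r$ and $n-r-1$ leaves. The agent must come back from all of these $n-r$ branches but one, so its penalty is $\Omega(n)$.

Now let $x=\min\{n/(2D+4),\sqrt{m/(2D+2)}\}$ and $w=\lfloor x\rfloor$. It remains to force a penalty of $\Omega(x^2)$. If $w<c_0(D+1)$, then $x^2=\cO(n)$ and the first graph suffices. Assume therefore that $w\ge c_0(D+1)$.

We build a random graph $G$ from $G_0$ and its random ports. For each multiple $i$ of $r-5$ with $0\le i\le D$, choose a uniformly random edge of $E_i$ and subdivide it by a new node, called a \emph{gadget}. The port numbers at the old endpoints are kept. There are at most $D/(r-5)+1\le6\alpha+7$ gadgets. Join all of them to a new node $z$. Thanks to the gadget of $E_0$, the node $z$ is at distance at most $3$ from $s$. Attach to $z$ a path whose end is at distance exactly $r$ from $s$, and then as many leaves as needed to have $n$ nodes. This is possible because $G_0$ has at most $n/2$ nodes and $n/2\ge c_0(D+1)^2$. The graph $G$ is simple and has at most $(D+1)w^2+n\le m$ edges.

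The endpoints of a subdivided edge are at distance at most $5$ from $s$. So, if $E_i$ has a gadget, all nodes of $V_{i+t}$ are at distance at most $5+t\le r$ from $s$, for $1\le t\le r-5$. The nodes of $V_0$, the gadgets and the leaves are at distance at most $4$. Hence $s$ has eccentricity $r$.

Run the algorithm in $G_0$, letting it stop if its behavior becomes undefined. This execution is independent of the choice of the subdivided edges. By Lemma~\ref{lem:chain}, with probability at least $0.9-(6\alpha+7)\eta\ge0.8$, event (c) does not occur at time $T$ and no chosen edge has been traversed by then. In this case, the execution in $G$ with the same random bits is identical up to time $T$. It cannot have stopped, since the gadgets are unvisited. It cannot have entered $V_{D+1}$, since its known distance would then be at least $D+1$. So event (b) has occurred. The expected penalty in $G$ is thus at least $0.8\,\zeta w^2$, and the same holds for some fixed choice of $G$.
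\end{proof}

Theorems~\ref{th:upper} and~\ref{th:lower} give the following corollary.

\begin{corollary}\label{cor:tight}
Let $\alpha>0$ be a constant and let $6\le r\le n/2$. The optimal worst-case expected penalty of distance-constrained exploration, over the $n$-node graphs whose source has eccentricity $r$, is $\Omega(n^2/r^2+n)$ and $\cO(n^2/r^2+n\log^5n)$. In particular, it is $\Theta(n^2/r^2)$ if $r\le\sqrt n/\log^{5/2}n$.
\end{corollary}

\section{Consequence for Fuel-constrained Exploration}

In this section, the agent has a tank of size $B=2(1+\alpha)r$ that can be refilled only at $s$, and each move uses one unit of fuel. The penalty can then be quadratic in $n$ for every $r$~\cite{DDL}, so the relevant quantity is the constant in front of $m$. We determine it by cutting the walk of Theorem~\ref{th:upper} into trips, as is done in~\cite{DKK} for a tethered agent.

\begin{theorem}\label{th:fuel}
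Let $\alpha>0$ and $\delta>0$ be constants, and let $r$ be large enough in terms of $\alpha$ and $\delta$. There is a randomized fuel-constrained exploration algorithm whose expected number of moves is at most
\[
(1+1/\alpha+\delta)\,m+\cO(n\log^5n),
\]
where the hidden constant depends on $\alpha$ and $\delta$. Conversely, for all $n$ large enough, there is a graph with $m=\Theta(n^2)$, whose source has eccentricity $r$, in which every fuel-constrained exploration makes at least $(1+1/\alpha-\delta)m$ moves.
\end{theorem}

\begin{proof}
Let $0<\alpha'<\alpha$, $D'=\lfloor(1+\alpha')r\rfloor$ and $b=\lfloor B\rfloor-2D'\ge2(\alpha-\alpha')r-1$. The agent simulates the algorithm of Theorem~\ref{th:upper} with parameter $\alpha'$. After every $b$ simulated moves, it goes to $s$ by a known path of length at most $D'$, refuels and comes back. If the simulated walk has $L$ moves, the agent makes at most $(L/b+1)B$ moves. The expectation of $L$ is at most $(1+\cO((\log r)/r))m+\cO(n\log^5n)$. Moreover, $B=\cO(n)$, and $B/b$ tends to $(1+\alpha)/(\alpha-\alpha')$ as $r$ grows. Choosing $\alpha'$ small enough gives the first statement.

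For the second one, we use a lollipop graph, as in~\cite{DDL}: a path of length $r-1$ joins $s$ to a node of a clique. A trip that enters the clique and returns to $s$ makes at least $2(r-1)$ moves on the path, and hence at most $2\alpha r+2$ moves in the clique. These trips must cover at least $m-r-B$ edges of the clique, since only the last trip may fail to return. So the number of moves is at least $\big(1+\frac{r-1}{\alpha r+1}\big)(m-r-B)$, which gives the second statement.
\end{proof}

\section{Conclusion}

We have shown that, for a randomized agent, the optimal penalty of distance-constrained exploration is $\Theta(n^2/r^2)$, up to an additive term of $\cO(n\log^5n)$. The order of magnitude found in~\cite{DDL} is therefore the right one once randomization is allowed. When the eccentricity is large and the graph is not too sparse, the distance constraint does not change the leading term $m$ of the cost of exploration, whereas the fuel constraint multiplies it by $1+1/\alpha$ in the worst case.

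Two gaps remain for randomized algorithms. The first is the additive term: reducing it to $\cO(n)$ would show that the linear penalty sought in~\cite{DKK} is achievable exactly when $r=\Omega(\sqrt n)$. The second is the factor $\log r$ between our two bounds when the penalty is expressed in terms of $m$.

\end{document}
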